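\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathrm{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The Shapes of Complexity Profiles in a Hamming Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g_x(r)$ be the \emph{maximal} Kolmogorov complexity of a string obtained
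from an $n$-bit string $x$ by changing at most $r$ bits. Posobin and Shen, and
later Kozachinskiy and Vereshchagin, asked which functions arise in this way.
We answer this question on every window of radii $[R,3R/2]$ with $R\to\infty$
and $R=o(n)$, with an error negligible compared with the log-cardinality of
the ball. The possible shapes are described by explicit inequalities involving
three radii. They include convex and oscillating functions, and a profile can
be $\Omega(n)$-far from every concave function. The window has to be bounded:
on $[R,200R]$ the same inequalities are necessary but no longer sufficient.

For the \emph{typical} complexity of $x$ after random noise of level $p$ we
solve the corresponding problem in full. Up to $o(n)$, the possible functions
of $p\in[0,1/2]$ are the lower envelopes of the entropy curves of Bernoulli
sources, each shifted upwards by a constant, truncated at $n$. For the maximal
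complexity, a description at linear radii remains open.
\end{abstract}

\section{Introduction}

Take a binary string $x$ of length $n$ and change at most $r$ of its bits. How
small can its Kolmogorov complexity $\C$ become, how large can it become, and
what is it after a random change? Each answer is a function of $r$ that depends
on $x$. For the minimum, all possible functions were described by Vereshchagin
and Vit\'anyi~\cite{VV10}. We study the other two questions.

Let $B_r(x)$ be the Hamming ball of radius $r$ around $x$, let $V(r)$ be its
cardinality, and put
\[
  g_x(r)\ =\ \max\{\C(y): y\in B_r(x)\},\qquad G_x(r)\ =\ g_x(r)-\C(x).
\]
The function $g_x$ is the \emph{profile} of $x$, and $G_x$ is the \emph{gain}.
Buhrman, Fortnow, Newman and Vereshchagin~\cite{BFNV05} derived a sharp lower
bound on the gain from Harper's inequality. Posobin and Shen~\cite{PS19} raised
the problem of describing all profiles. Kozachinskiy and
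Vereshchagin~\cite{KV26} found the possible values at a single radius. They
also listed four properties of every profile: it is monotone (P1), it starts at
$\C(x)$ and stays below $n+O(1)$ (P2), over $a$ steps it grows by at most
$\log V(a)+O(\log n)$ (P3), and it grows at least as Harper's inequality
prescribes (P4). They proved that the least and the greatest such functions are
profiles, and asked whether all the others are, at least up to $o(n)$.

They are not (Section~\ref{sec:profile}). Our aim is to find conditions that
are sufficient as well as necessary.

\paragraph{Results on the maximal complexity.}
At radii of order $R$ the gain is of order at most $\log V(R)$, so this is the
natural unit. For $R=\Theta(n)$, an error $o(\log V(R))$ is the error $o(n)$ of
the question above. We work with this precision at all unbounded sublinear
radii. A \emph{scale} is a sequence of integers $R=R(n)$ with $R\to\infty$ and
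$R/n\to0$. A non-negative function $\gamma$ on an interval is \emph{attainable}
at the scale $R$ if there are strings $x_n$ of length $n$ such that
\[
  G_{x_n}(\lfloor sR\rfloor)\ =\ \bigl(\gamma(s)+o(1)\bigr)\log V(R)
\]
for every $s$ in the interval. We call $\gamma\colon[1,T]\to[0,\infty)$
\emph{admissible} if
\begin{enumerate}
\item[(A1)] $\gamma(t)$ is non-decreasing, $\gamma(t)/t$ is non-increasing, and
  $\gamma(1)\le1$;
\item[(A2)] for all $1\le s<r\le t\le T$,
  \[
    \frac{\gamma(r)-\gamma(s)}{r-s}\ \ge\
    \max\Bigl\{\frac{\gamma(t)-\gamma(s)}{t+s},\ \frac{\gamma(t)-s}{t}\Bigr\}.
  \]
\end{enumerate}
Our main result is the following characterization.

\begin{theorem}\label{th:main}
Let $R$ be any scale.
\begin{enumerate}
\item[(a)] \textup{(Necessity)} For every $T>1$, every attainable function on
  $[1,T]$ is admissible.
\item[(b)] \textup{(Sufficiency)} Every admissible function on $[1,3/2]$ is
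  attainable. Moreover, one can have $\C(x_n)=\kappa n+o(n)$ for any prescribed
  $\kappa\in(0,1)$.
\end{enumerate}
\end{theorem}

Condition (A2) says that a profile which is going to be high at $t$ cannot be
too flat at $s$. This leaves much freedom. For example, let $\gamma(1)=3/4$ and
let the slope of $\gamma$ on $[1,3/2]$ vary \emph{arbitrarily} between $1/10$
and $1/2$. Then $\gamma(s)/s\ge1/2$ and the right side of (A2) is at most
$1/10$, so $\gamma$ is admissible. Thus slow and fast growth can alternate in
any order, whereas all the profiles constructed in~\cite{KV26} are concave on
the ranges where they are determined. This effect persists at linear radii
(Corollary~\ref{cor:concave}).

The necessity is derived from Pl\"unnecke's inequality for sumsets. For the
sufficiency we build a string that has a separate optimal way of changing bits
for each of many radii, and in which these ways obstruct each other. One
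obstruction is that they all destroy the same parity checks; this is modelled
on Feige's partition systems~\cite{Feige98}. It does not reach the boundary of
(A2). To get there we add a non-linear mechanism, in which every useful bit
flip \emph{erases} some information.

On longer windows we determine the least possible slope up to a factor of two,
and we show that the exact answer is different.

\begin{theorem}\label{th:long}
Let $R$ be any scale.
\begin{enumerate}
\item[(a)] Let $\gamma$ be non-decreasing on $[0,T]$, with $0\le\gamma(t)\le t$
  and
  \begin{equation}\label{eq:strong}
    \frac{\gamma(r)-\gamma(s)}{r-s}\ \ge\ \frac{\gamma(t)-\gamma(s)}{t}
    \qquad(0\le s<r\le t\le T).
  \end{equation}
  Then $\gamma$ is attainable.
\item[(b)] Some admissible function on $[1,200]$ is not attainable.
\end{enumerate}
\end{theorem}

\paragraph{Results on the typical complexity.}
Let $\xi_p$ consist of $n$ independent bits, each equal to $1$ with probability
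$p\in[0,1/2]$. The \emph{typical profile} of $x$ is
\[
  \bar g_x(p)\ =\ \E\,\C(x+\xi_p),
\]
where addition is bitwise modulo $2$. Let $h$ be the binary entropy function
and let $q*p=q+p-2qp$. Posobin and Shen~\cite{PS19} found the extreme values of
the typical complexity at a single $p$. The lower one is $nh(q*p)+o(n)$, where
$\C(x)=nh(q)$, and it is attained by Bernoulli strings. We describe the whole
function. Call $\varphi\colon[0,1/2]\to[0,1]$ an \emph{envelope} if
\[
  \varphi(p)\ =\ \min\Bigl\{1,\ \inf_{0\le q\le1/2}
  \bigl(c(q)+h(q*p)\bigr)\Bigr\}
\]
for some function $c\ge0$.

\begin{theorem}\label{th:typical}
The following hold for all $n\ge2$, uniformly in $p\in[0,1/2]$ and with
absolute constants.
\begin{enumerate}
\item[(a)] \textup{(Necessity)} For every $x$ of length $n$ there is an
  envelope $\varphi$ with $\bar g_x(p)=n\varphi(p)+O(\log n)$.
\item[(b)] \textup{(Sufficiency)} For every envelope $\varphi$ there is an $x$
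  of length $n$ with $\bar g_x(p)=n\varphi(p)+O(\sqrt n\log^{3/2}n)$.
\end{enumerate}
\end{theorem}

In particular the typical profile, unlike the maximal one, is always concave up
to $O(\log n)$. The closest earlier results concern the Shannon entropy under
Gaussian noise. There the single crossing property of Guo, Wu, Shamai and
Verd\'u~\cite{GWSV11} gives constraints, and Bustin and Shamai~\cite{BS13}
showed that superposition codes~\cite{Cover72} meet them. Our proof follows
this plan for binary noise and individual strings.

\section{Preliminaries}\label{sec:prelim}

We use plain complexity and binary logarithms; see~\cite{SUV} for the basic
facts. Strings of length $n$ are vectors in $\F_2^n$, and $|e|$ is the number
of ones in $e$. Symmetry of information gives
\begin{equation}\label{eq:sym}
  \C(x+e)-\C(x)\ =\ \C(e\mid x)-\C(e\mid x+e)+O(\log n).
\end{equation}
A set is called \emph{enumerable} if a program of length $O(\log n)$ enumerates
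it. An enumerable set containing an element of complexity $k$ has at least
$2^{k-O(\log n)}$ elements, and similarly with a condition. Upper bounds such
as $\C(y\mid z)\le l$ or $g_y(r)\le l$ define enumerable sets.

For the volumes we need the standard estimates
\begin{equation}\label{eq:vol}
  \log V(R)=R\log\frac nR+O(R)\quad(1\le R\le n),\qquad
  V(a+1)\le\Bigl(1+\frac n{a+1}\Bigr)V(a).
\end{equation}
For every scale they give $\log V(\lfloor sR\rfloor)=(s+o(1))\log V(R)$ and
$\log n=o(\log V(R))$.

Two further results are used. The first is Pl\"unnecke's
inequality~\cite{Plunnecke70,Ruzsa89}, applied to the iterated sums of the ball
$B_1(0^n)$: \emph{if $A\subseteq\F_2^n$ is non-empty and $1\le a\le b$, then
some non-empty $A'\subseteq A$ satisfies}
\begin{equation}\label{eq:plun}
  \frac1b\log\frac{|B_b(A')|}{|A'|}\ \le\ \frac1a\log\frac{|B_a(A)|}{|A|} .
\end{equation}
Here $B_a(A)=\bigcup_{x\in A}B_a(x)$. The second is Hoeffding's
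inequality~\cite{Hoeffding63}: \emph{a sum of at most $M$ random bits, either
independent or sampled without replacement, exceeds its mean by $\lambda$ with
probability at most $e^{-2\lambda^2/M}$}, and likewise for the lower tail.

\section{Properties of the profile}\label{sec:profile}

Inside the proofs of this section we omit additive $O(\log n)$ terms. The first
lemma transfers~\eqref{eq:plun} to strings by the typization method
of~\cite{HRSV00}.

\begin{lemma}\label{lem:star}
For every $x$ and $1\le a\le b\le 2n$ we have
$G_x(a)\ge\frac ab\,G_x(b)-O(\log n)$.
\end{lemma}

\begin{proof}
Let $k=\C(x)$ and let $z\in B_b(x)$ have complexity $g_x(b)$. Consider the
bipartite graph whose edge set $E$ consists of all pairs $(x',z')$ with
$z'\in B_b(x')$ and
\[
  \C(x')\le k,\quad g_{x'}(a)\le g_x(a),\quad
  \C(z'\mid x')\le\C(z\mid x),\quad \C(x'\mid z')\le\C(x\mid z).
\]
The set $E$ is enumerable and contains $(x,z)$, so $\log|E|\ge k+\C(z\mid x)$.
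Let $A$ be the set of left vertices of degree at least $|E|/2^{k+2}$. There are
fewer than $2^{k+1}$ left vertices, so $A$ carries at least half of the edges.
Left degrees are below $2^{\C(z\mid x)+1}$, hence $\log|A|\ge k$. All elements
of $B_a(A)$ have complexity at most $g_x(a)$, and therefore
$\log(|B_a(A)|/|A|)\le G_x(a)$.

Right degrees are below $2^{\C(x\mid z)+1}$. So for every non-empty
$A'\subseteq A$,
\[
  \log\frac{|B_b(A')|}{|A'|}\ \ge\ \C(z\mid x)-\C(x\mid z)\ =\ G_x(b).
\]
It remains to apply~\eqref{eq:plun}.
\end{proof}

This already shows that (P1)--(P4) are not sufficient. Write $v=\log V$; this
is a concave function~\cite[Lemma~2]{KV26}. Let $q=\lfloor n/10\rfloor$ and
$R=\lfloor\delta n\rfloor$ for a small constant $\delta$. Put $g(r)=v(q+r)$ on
$[0,R]$, then $g(r)=g(R)+v(r-R)$ on $[R,2R]$, and $g(r)=v(q'+r-2R)$ afterwards,
where $q'$ is the least radius with $v(q')\ge g(2R)$. Apart from one jump of
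$O(\log n)$, the increments of $g$ are increments of $v$ at distinct places,
which gives (P3). On $[R,2R]$ they exceed all increments of $v$ beyond $q$,
which gives (P4). But $g(R)-g(0)=O(R)$, whereas
$g(2R)-g(0)\ge R\log(1/\delta)$. By Lemma~\ref{lem:star}, $g$ is
$\Omega(n)$-far from every profile.

Next we compare the profiles of two nearby strings. We need a version of the
copy trick of Zhang and Yeung~\cite{ZY98}.

\begin{lemma}[independent copy]\label{lem:copy}
Let $P$ be an enumerable set of pairs, let $(x,f)\in P$, and let $z$ be any
string of length $n$. There is $f'$ with $(x,f')\in P$ such that, up to
$O(\log n)$,
\[
  \C(f'\mid x,z)=\C(f'\mid x)=\C(f\mid x)\qquad\text{and}\qquad
  \C(x+f')\ge\C(x+f).
\]
\end{lemma}

We call $f'$ a \emph{copy of $f$ over $x$, independent of $z$}.

\begin{proof}
Consider all $f'$ with $(x,f')\in P$, $\C(f'\mid x)\le\C(f\mid x)$ and
$\C(f'\mid x+f')\le\C(f\mid x+f)$. This set is enumerable given $x$ and
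contains $f$, so its log-cardinality is at least $\C(f\mid x)$. Hence it has an
element with $\C(f'\mid x,z)\ge\C(f\mid x)$. The last claim follows
from~\eqref{eq:sym}.
\end{proof}

\begin{lemma}\label{lem:shift}
Let $y=x+e$ with $|e|\le s$, and let $t\le n$. There is $f$ with $|f|\le t$
such that, up to $O(\log n)$, we have $\C(x+f)=g_x(t)$ and
\[
  g_x(t)+\C(e\mid x)\ \le\ g_y(t)+\C(e\mid y+f)\ \le\ g_y(t)+\log V(s).
\]
\end{lemma}

\begin{proof}
Let $x+f_0$ be the most complex string in $B_t(x)$. Take a copy $f$ of $f_0$
over $x$, independent of $e$, with $|f|\le t$. Then $\C(x+f)=g_x(t)$, and
$\C(e\mid x,f)=\C(e\mid x)$ by symmetry of information. So the pair $(x+f,e)$
has complexity at least $g_x(t)+\C(e\mid x)$. This pair is computable from
$(y+f,e)$, and $\C(y+f)\le g_y(t)$.
\end{proof}

\begin{proposition}\label{prop:three}
For every $x$ and all $0\le s<r\le t\le n$,
\[
  G_x(r)-G_x(s)\ \ge\ (r-s)\max\Bigl\{\frac{G_x(t)-G_x(s)}{t+s},\
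  \frac{G_x(t)-\log V(s)}{t}\Bigr\}-O(\log n).
\]
\end{proposition}

\begin{proof}
Let $y=x+e$ be the most complex string in $B_s(x)$. The inclusions
$B_{r-s}(y)\subseteq B_r(x)$ and $B_t(x)\subseteq B_{t+s}(y)$ give
\[
  G_y(r-s)\le G_x(r)-G_x(s),\qquad G_y(t+s)\ge G_x(t)-G_x(s).
\]
Since $\C(e\mid x)\ge G_x(s)$, Lemma~\ref{lem:shift} gives
$G_y(t)\ge G_x(t)-\log V(s)$. Now apply Lemma~\ref{lem:star} to $y$ with
$a=r-s$, first for $b=t+s$ and then for $b=t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
Take radii $\lfloor sR\rfloor$, $\lfloor rR\rfloor$, $\lfloor tR\rfloor$,
divide by $\log V(R)$ and pass to the limit. Condition (A1) follows from
monotonicity, Lemma~\ref{lem:star} and the bound
$G_x(R)\le\log V(R)+O(\log n)$. Condition (A2) follows from
Proposition~\ref{prop:three}.
\end{proof}

\section{Attainable shapes}\label{sec:construction}

This section contains the construction behind Theorem~\ref{th:main}(b). Its
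parameters are real numbers $0<t_1<\dots<t_m$ and $\gamma_j,u_j\ge0$ such that
the sums $c_j:=\gamma_j+u_j$ satisfy
\begin{equation}\label{eq:params}
  c_j\le t_j,\qquad c_0:=0\le c_1\le\dots\le c_m .
\end{equation}
The constants in $O(\cdot)$ in this section may depend on these parameters and
on $\kappa$.

Here is the plan, with radii measured in units of $R$ and complexities in units
of $\log V(R)$. The string has $m$ groups of blocks. Flipping one suitable bit
in each block of group $j$ costs $t_j$. It destroys the first $c_j$ checks of a
common list and erases $u_j$ bits of information, so the gain is $\gamma_j$. If
several groups are used together, the destroyed checks overlap while the losses
add up. The next definition records the resulting bound for an arbitrary set of
flips.

\begin{definition}
A \emph{pattern} consists of numbers $0\le\mu_j\le p_j\le1$ and $\omega_j\ge0$
for $j=1,\dots,m$. Its \emph{cost} is $\sum_jt_j(p_j+\mu_j+\omega_j)$. Let $J$
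be a random set containing each $j$ independently with probability $p_j$. For
$l=0,\dots,m$ put
\[
  F_l\ =\ \E\,c_{\max(J\cup\{l\})}-\sum_{j}(p_j-\mu_j)u_j+\sum_{j>l}\omega_ju_j .
\]
Let $\Phi(r)$ be the supremum of $\min_lF_l$ over all patterns of cost at most
$r$.
\end{definition}

\begin{proposition}\label{prop:construction}
Let $\kappa\in(0,1)$, and let $R\ge1$ with $R/n$ sufficiently small. There is a
string $x$ of length $n$ with $\C(x)=\kappa n+O(\log n)$ such that for all $j$
and all $r\in[0,t_m]$,
\[
  G_x(\lceil t_jR\rceil)\ \ge\ \gamma_j\log V(R)-\Delta,\qquad
  G_x(\lfloor rR\rfloor)\ \le\ \Phi(r)\log V(R)+\Delta,
\]
where $\Delta=O\bigl(R\sqrt{\log(n/R)}+\log n\bigr)$.
\end{proposition}

\begin{proof}
Let $N_j=\lceil t_jR\rceil$ and $N=\sum_jN_j$. Let $L$ be the largest integer
with $N2^L\le\min\{\kappa,1-\kappa\}\,n/2$. Then $L=\log(n/R)+O(1)$, so
$RL=\log V(R)+O(R)$. Put
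\[
  a_j=\lfloor Lu_j/t_j\rfloor,\qquad b_j=\lfloor L\gamma_j/t_j\rfloor .
\]
By~\eqref{eq:params} we have $a_j+b_j\le L$. Also $N_ja_j=u_jRL+O(R+L)$ and
$N_jb_j=\gamma_jRL+O(R+L)$.

\emph{Step 1: blocks.} A \emph{block of type $j$} is a binary matrix $w$ with
rows indexed by $\F_2^{a_j}$ and columns indexed by $\F_2^{b_j}$. Its
\emph{address} $\alpha(w)\in\F_2^{a_j}$ is the sum of the row indices of all
its ones. The \emph{syndrome} $\sigma_\rho(w)\in\F_2^{b_j}$ of a row $\rho$ is
the sum of the column indices of the ones in that row. The \emph{output} of the
block is the string
\[
  \bigl(\alpha(w),\ \sigma_{\alpha(w)}(w)\bigr)
\]
of length $a_j+b_j$. Flipping the entry $(\rho,\sigma)$ adds $\rho$ to the
address and $\sigma$ to the syndrome of the row $\rho$. In particular, \emph{a
flip in the addressed row makes the address zero}. The linear map taking $w$ to
its address and all its syndromes is onto: flipping $(\rho,0)$ changes only the
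address, and flipping both $(\rho,0)$ and $(\rho,\sigma)$ changes only one
syndrome. So for a uniformly random block these quantities are uniform and
independent, and the output is uniform.

\emph{Step 2: checks.} Take $N_j$ blocks of each type $j$. Their total length
$n'$ is at most $N2^L$. The blocks of type $j$ have $M_j=N_j(a_j+b_j)$ output
bits altogether; number these bits from $1$ to $M_j$ in an order chosen below.
Let
\[
  \bar M_j=\max_{i\le j}M_i=c_jRL+O(R+L),\qquad \bar M_0=0,\qquad M=\bar M_m .
\]
For $1\le i\le M$, the $i$th \emph{check} requires that the output bits with
number $i$, taken over all types, sum to zero. Every output bit occurs in
exactly one check, and a check has at most one bit of each type. The set $A$ of
tuples of blocks passing all checks has $2^{n'-M}$ elements.

We choose the numberings to have the following property. Declare any set of
blocks \emph{open}, let $p_j$ be the fraction of open blocks of type $j$, and
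fix any $l\in\{0,\dots,m\}$. Then the set $S$ of checks that involve an open
block or a block of type at most $l$ satisfies
\begin{equation}\label{eq:cover}
  |S|\ \le\ \E\,\bar M_{\max(J\cup\{l\})}+m\sqrt{MN}.
\end{equation}
To see that this is possible, choose the $m$ numberings independently at
random. Fix the open blocks and $l$. Let $S_l=\{1,\dots,\bar M_l\}$, and for
$j>l$ obtain $S_j$ from $S_{j-1}$ by adding the checks of the open blocks of
type $j$. These checks form a uniformly random subset of $\{1,\dots,M_j\}$ of
size $p_jM_j$. Given $S_{j-1}$, the expected number of new checks is at most
$p_j(\bar M_j-|S_{j-1}|)$. By Hoeffding's inequality,
\[
  |S_j|\ \le\ (1-p_j)|S_{j-1}|+p_j\bar M_j+\sqrt{MN}
\]
except with probability $e^{-2N}$. As $m^22^Ne^{-2N}<1$, some numberings
satisfy these inequalities for all open sets and all $l<j$. Iterating
gives~\eqref{eq:cover}. Take the first numberings satisfying~\eqref{eq:cover}
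found by exhaustive search. The whole construction then has complexity
$O(\log n)$.

\emph{Step 3: the string.} Let $B$ be the smallest ball around zero in
$\F_2^{n-n'}$ with $|A|\,|B|\ge2^{\kappa n}$; it exists since
$n-n'\ge\kappa n$. Let $x$ be the most complex string in $A\times B$, so that
\[
  \C(x)\ =\ n'-M+\log|B|+O(\log n)\ =\ \kappa n+O(\log n).
\]
Since $|B|\ge2^{\kappa n/2}$, the radius of $B$ is $\Omega(n)$.
By~\eqref{eq:vol}, increasing this radius by $O(R)$ increases $\log|B|$ by
$O(R)$.

\emph{Step 4: the lower bound.} In each block of type $j$ flip one entry of the
addressed row. This can be done in $2^{N_jb_j}$ ways, so one of the resulting
strings $y\in B_{N_j}(x)$ has $\C(y\mid x)\ge N_jb_j$. We can recover $x$ from
$y$. Indeed, the blocks of other types are unchanged, so the checks tell us the
old outputs of all blocks of type $j$. In each such block the old address is
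the row of the flipped entry. The sum of the old and the new syndrome of that
row is its column. By symmetry of information,
$\C(y)\ge\C(x)+N_jb_j-O(\log n)$, as required.

\emph{Step 5: the upper bound.} Let $y$ be at distance at most $rR$ from $x$.
Each block is of one of four kinds:
\begin{itemize}
\item \emph{untouched};
\item \emph{right}: it has exactly one flip, in the row addressed in $x$;
\item \emph{wrong}: it has exactly one flip, in another row;
\item \emph{multiple}: it has at least two flips.
\end{itemize}
Declare the right and the multiple blocks open. Let $p_j$, $\mu_j$ and
$\omega_j$ be the fractions of open, multiple and wrong blocks of type $j$.
There are at least $\sum_jN_j(p_j+\mu_j+\omega_j)$ flips, so this pattern has
cost at most $r$. Fix $l$ and let $S$ be as in Step~2.

Let $y'$ be the first $n'$ bits of $y$, and let $\zeta$ be the list of the old
addresses of the wrong blocks of types above $l$. If such a block has new
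content $w$ and old address $\rho$, its old output is $(\rho,\sigma_\rho(w))$,
because the row $\rho$ was not changed. Hence the pair $(y',\zeta)$ satisfies
two conditions:
\begin{itemize}
\item all right blocks have address zero;
\item all checks outside $S$ hold, if the output of a wrong block is read as
  $(\rho,\sigma_\rho(w))$ with $\rho$ taken from $\zeta$.
\end{itemize}
Fix the kinds of all blocks, and consider a uniformly random pair of strings of
the same lengths as $y'$ and $\zeta$. By Step~1, all the address and output
bits that occur in the two conditions are then uniform and independent. So the
logarithm of the number of pairs satisfying the conditions is exactly
\[
  n'+\sum_{j>l}\omega_jN_ja_j-\sum_j(p_j-\mu_j)N_ja_j-(M-|S|).
\]
By~\eqref{eq:cover} this is at most $n'-M+F_lRL+O(R\sqrt L+L)$.

To describe $y$, we give the kinds of the blocks ($2N$ bits), the value of $l$,
the index of $(y',\zeta)$ among these pairs, and the last $n-n'$ bits of $y$
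($\log|B|+O(R)$ bits). Thus
$\C(y)\le\C(x)+F_lRL+O(R\sqrt L+\log n)$. Choosing the best $l$ finishes the
proof.
\end{proof}

It remains to choose the losses $u_j$. A small loss lets a second group add too
much to the gain of group $j$. A large loss makes it too profitable to flip a
second bit in each block and so refill the addresses. Condition (A2) guarantees
that a suitable value exists.

\begin{lemma}\label{lem:opt}
Let $\gamma$ be admissible on $[1,3/2]$, and put
\[
  \beta(s)=\max_{s\le t\le3/2}\frac{\gamma(t)-\gamma(s)}{t+s},\qquad
  u(s)=\min\{s\beta(s),\ s-\gamma(s)\}.
\]
For any $1\le t_1<\dots<t_m\le3/2$, the parameters $\gamma_j=\gamma(t_j)$ and
$u_j=u(t_j)$ satisfy~\eqref{eq:params}, and $\Phi(r)\le\gamma(r)$ for all
$r\in[1,3/2]$.
\end{lemma}

The proof is an elementary computation, given in Section~\ref{sec:opt}.

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
Let $t_1=1,\dots,t_m=3/2$ be equally spaced, and apply
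Proposition~\ref{prop:construction} with the parameters of
Lemma~\ref{lem:opt}. For fixed $m$ we have $\Delta=o(\log V(R))$. So
$G_x(\lfloor sR\rfloor)/\log V(R)$ is at most $\gamma(s)+o(1)$. It is at least
$\gamma(t_j)-o(1)$ if $t_j<s$ or $j=1$. By (A1),
$\gamma(t)-\gamma(s)\le(t-s)\gamma(s)/s\le t-s$ for $t\ge s$, so the two bounds
can be made to differ by $O(1/m)+o(1)$, uniformly in $s$. Let $m$ tend to
infinity slowly enough with $n$.
\end{proof}

\begin{corollary}\label{cor:concave}
There is $\eps>0$ such that for all large $n$, some string of length $n$ has a
profile that differs from every concave function by at least $\eps n$ at some
radius.
\end{corollary}

\begin{proof}
Let $\gamma(1)=3/4$, and let $\gamma$ have slope $1/10$ on $[1,5/4]$ and slope
$1/2$ on $[5/4,3/2]$. It is admissible, and at $5/4$ it lies $1/20$ below its
chord. Apply Lemma~\ref{lem:opt} and Proposition~\ref{prop:construction} with
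the points $1,5/4,3/2$ and with $R=4\lfloor\delta n\rfloor$. For a small
constant $\delta$ and large $n$ we have $\Delta\le\frac1{100}\log V(R)$, while
$\log V(R)=\Omega(n)$.
\end{proof}

\section{Long windows}\label{sec:long}

\begin{proof}[Proof of Theorem~\ref{th:long}(a)]
Take $t_j=jT/m$, $\gamma_j=\gamma(t_j)$ and $u_j=0$. Given a pattern of cost at
most $r\le T$, put $s_j=\sum_{i\le j}p_it_i$. We have $F_0=\Gamma_m$, where
$\Gamma_0=0$ and $\Gamma_j=(1-p_j)\Gamma_{j-1}+p_j\gamma(t_j)$. By induction,
\[
  \Gamma_j\ \le\ (1-p_j)\gamma(s_{j-1})+p_j\gamma(t_j)\ \le\ \gamma(s_j).
\]
The last step is~\eqref{eq:strong} if $s_j\le t_j$, and monotonicity otherwise.
So $\Phi(r)\le\gamma(r)$. By~\eqref{eq:strong} with $s=0$, the ratio
$\gamma(t)/t$ is non-increasing, and we finish as in the proof of
Theorem~\ref{th:main}(b).
\end{proof}

For part (b) we use a function for which both inequalities in (A2) are tight at
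one pair of radii. This forces a nearly random change of an optimal string to
increase its complexity. Unlike an arbitrary change, a random one cannot lower
the profile at larger radii.

\begin{proof}[Proof of Theorem~\ref{th:long}(b)]
Let
\[
  \gamma(r)\ =\
  \begin{cases}
    \max\bigl\{\frac{r+2}4,\ \frac{3r}8\bigr\}, & 1\le r\le8,\\[4pt]
    \max\bigl\{3+\frac{9(r-8)}{208},\ \frac34+\frac{45(r-1)}{804},\
      \frac{3r}{50}\bigr\}, & 8\le r\le200.
  \end{cases}
\]
Then $\gamma(1)=\frac34$, $\gamma(4)=\frac32$, $\gamma(8)=3$,
$\gamma(156)=\frac{7578}{804}$ and $\gamma(200)=12$.

\emph{The function is admissible.} It is continuous, and its linear pieces have
non-negative slopes and intercepts, which gives (A1). It is convex on $[1,8]$
and on $[8,200]$. For fixed $s$ and $r$, each inequality in (A2) bounds
$\gamma(t)$ by an affine function of $t$, and holds at $t=r$ since
$\gamma(s)\le s$. So it suffices to consider $t=8$ and $t=200$. For fixed $r$
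and $t$, the two inequalities read
\[
  \gamma(s)+\bigl(\gamma(t)-\gamma(r)\bigr)\frac{t+s}{t+2s-r}\le\gamma(t),
  \qquad
  \gamma(s)+\frac{(r-s)(\gamma(t)-s)}{t}\le\gamma(r).
\]
Both are equalities at $s=r$, and their left sides are convex in $s$ wherever
$\gamma$ is. So only the pairs $(s,t)=(1,8)$, $(1,200)$ and $(8,200)$ remain.
For them the right side of (A2) equals $\frac14$, $\frac{45}{804}$ and
$\frac9{208}$, and (A2) holds by the definition of $\gamma$.

\emph{The function is not attainable.} Suppose that $x=x_n$ attains it. We
measure radii and weights in units of $R$ and complexities in units of
$\log V(R)$, and we omit $o(1)$ terms. Let $k=\C(x)$, and let $y=x+e$ be the
most complex string in $B_1(x)$. Then $\C(y)=k+\frac34$ and
$\C(e\mid x)\ge\frac34$. Since $G_y(3)\le\gamma(4)-\gamma(1)=\frac34$,
Lemma~\ref{lem:star} gives $g_y(8)\le k+\frac{11}4$. By Lemma~\ref{lem:shift}
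there is $f$ with
\[
  |f|\le8,\qquad \C(x+f)=k+3,\qquad
  \C(e\mid y+f)\ge3+\tfrac34-\tfrac{11}4=1 .
\]
Take a copy $e'$ of $e$ over $y+f$, independent of $y$, with $|e'|\le1$. Put
$w=y+e'$ and $z=w+f$. By Lemma~\ref{lem:copy}, $\C(e'\mid y)\ge1$ and
$\C(z)\ge\C(y+f+e)=k+3$.

Now take a copy $e''$ of $e'$ over $w$, independent of $z$, keeping the
enumerable properties $|e''|\le1$ and $g_{w+e''}(8)\le g_y(8)$. As
$z+e''=(w+e'')+f$, we have $\C(z+e'')\le k+\frac{11}4$. Therefore
\[
  \C(z)+\C(e'\mid w)\ \le\ \C(z,e'')\ \le\ \C(z+e'')+\C(e'')\ \le\
  k+\tfrac{15}4 .
\]
So $\C(e'\mid w)\le\frac34$, and~\eqref{eq:sym} gives
$\C(w)\ge\C(y)+1-\frac34=k+1$.

Because $\C(e'\mid y)\ge1$, Lemma~\ref{lem:shift} applied to $w=y+e'$ gives
$g_w(201)\ge g_y(201)\ge g_x(200)=k+12$. Finally $w\in B_2(x)$, so by
Lemma~\ref{lem:star},
\[
  g_x(156)\ \ge\ g_w(154)\ \ge\ \tfrac{47}{201}\,\C(w)+\tfrac{154}{201}\,g_w(201)
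  \ \ge\ k+\tfrac{7580}{804}.
\]
This contradicts the value of $\gamma(156)$.
\end{proof}

\section{The typical profile}\label{sec:typical}

In this section we prove Theorem~\ref{th:typical}. We write $H$ for the Shannon
entropy and use the standard bounds $\E\,\C(\xi_p)\le nh(p)+O(\log n)$ and
$H(X\mid Y)\le\E\,\C(X\mid Y)+O(\log n)$. The noises $\xi_p$ and $\xi_{p'}$ can
be coupled so that their sum is distributed as $\xi_{|p-p'|}$. Hence
\begin{equation}\label{eq:cont}
  |\bar g_x(p)-\bar g_x(p')|\ \le\ nh(|p-p'|)+O(\log n).
\end{equation}
Every envelope satisfies $|\varphi(p)-\varphi(p')|\le h(|p-p'|)$, because each
function $h(q*p)$ does.

We begin with a statement about entropy, a differential relative of Mrs.\
Gerber's lemma~\cite{WZ73}. The formula for the derivative in its proof is the
one used for GEXIT functions~\cite{MMRU09}.

\begin{lemma}[single crossing]\label{lem:cross}
For every random variable $X$ in $\F_2^n$ and every $p_0\in(0,1/2)$ there is
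$q\in[0,1/2]$ such that $H(X+\xi_p)-nh(q*p)$ is maximal on $[0,1/2]$ at
$p=p_0$. Here $\xi_p$ is independent of $X$.
\end{lemma}

\begin{proof}
For $0<p<1/2$ put $\theta=1-2p$ and
\[
  \psi_p(z)\ =\ z\log\frac{1+\theta z}{1-\theta z}\ =\
  \frac2{\ln2}\sum_{i\ge1}\frac{\theta^{2i-1}z^{2i}}{2i-1}\qquad(|z|\le1).
\]
This function is even, convex and increasing on $[0,1]$, and
\begin{equation}\label{eq:deriv}
  \frac{\partial}{\partial p}\,h(q*p)\ =\ \psi_p(1-2q).
\end{equation}
Let $p<p'<1/2$ and $\theta'=1-2p'$. The ratio $\psi'_{p'}(z)/\psi'_p(z)$ is a
weighted mean of the decreasing sequence $(\theta'/\theta)^{2i-1}$, with
weights proportional to $\frac{2i}{2i-1}(\theta z)^{2i-1}$. As $z$ grows, the
weights shift towards larger $i$, so the ratio decreases. Thus $\psi_{p'}$ is a
concave function of $\psi_p$.

Let $Y=X+\xi_p$ and $F(p)=H(Y)$. Write $Y_{-i}$ for $Y$ without its $i$th bit,
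and put $Z_i(p)=\E[(-1)^{X_i}\mid Y_{-i}]$. In the sum
$H(Y)=H(Y_{-i})+H(Y_i\mid Y_{-i})$ only the second term depends on the noise
level at position $i$. Differentiating with respect to each of these $n$ levels
and adding, we obtain from~\eqref{eq:deriv}
\[
  F'(p)\ =\ \sum_i\E\,\psi_p(Z_i(p)).
\]
Define $z(p)\in[0,1]$ by $F'(p)=n\psi_p(z(p))$. Noise of level $p'$ is obtained
by adding independent noise to $Y$, so $Z_i(p')$ is a conditional expectation
of $Z_i(p)$. Apply Jensen's inequality twice, using first the convexity and
then the concavity noted above:
\[
  F'(p')\ \le\ \sum_i\E\,\psi_{p'}(Z_i(p))\ \le\ n\,\psi_{p'}(z(p)).
\]
So $z(p)$ is non-increasing. Choose $q$ with $1-2q=z(p_0)$. The derivative of
$F(p)-nh(q*p)$ is then non-negative before $p_0$ and non-positive after it.
\end{proof}

\begin{lemma}\label{lem:typization}
Let $p_1,p_2,p_3\in[0,1/2]$ be multiples of $1/(2n)$. For every $x$ there is a
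random variable $X$ with $H(X+\xi_{p_i})=\bar g_x(p_i)+O(\log n)$ for
$i=1,2,3$.
\end{lemma}

\begin{proof}
Put $d_x(p)=\E\,\C(x\mid x+\xi_p)$. Let $A$ be the set of all $x'$ with
$\bar g_{x'}(p_i)\le\lceil\bar g_x(p_i)\rceil$ and
$d_{x'}(p_i)\le\lceil d_x(p_i)\rceil$ for $i=1,2,3$. It is enumerable and
contains $x$. Let $X$ be uniform on $A$, let $p=p_i$ and $Y=X+\xi_p$. Up to
$O(\log n)$ we have $H(Y)\le\bar g_x(p)$ and $H(X\mid Y)\le d_x(p)$. With the
same precision,
\[
  H(Y)+H(X\mid Y)\ =\ \log|A|+nh(p)\ \ge\ \C(x)+\E\,\C(\xi_p)\ \ge\
  \bar g_x(p)+d_x(p),
\]
the last step by symmetry of information. So both upper bounds are tight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:typical}(a)]
Let $p$ range over the multiples of $1/(2n)$ in $[0,1/2]$, and fix one such
point $p_0\in(0,1/2)$. Let $D$ be a large constant times $\log n$, and put
\[
  Q_p\ =\ \{q\in[0,1/2]:\ \bar g_x(p)-nh(q*p)\le\bar g_x(p_0)-nh(q*p_0)+D\}.
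\]
By~\eqref{eq:deriv}, $h(q*p)-h(q*p_0)$ is monotone in $q$, so each $Q_p$ is a
closed interval. Any two of them intersect, by Lemmas~\ref{lem:typization}
and~\ref{lem:cross}. Hence all of them have a common point $q_0$.

Let $c(q)$ be the least non-negative number with
$\bar g_x(p)\le n(c(q)+h(q*p))$ at all grid points $p$. Since
$\bar g_x(1/2)=n+O(1)$, the requirement $c(q)\ge0$ changes $nc(q)$ by $O(1)$.
Therefore $n(c(q_0)+h(q_0*p_0))\le\bar g_x(p_0)+D+O(1)$. Also
$\bar g_x\le n+O(1)$. So the envelope defined by $c$ satisfies
$n\varphi(p_0)=\bar g_x(p_0)+O(\log n)$ for every $p_0$. By~\eqref{eq:cont}
this extends to all of $[0,1/2]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:typical}(b)]
We may assume that $n$ is large. Let $\Lambda=\sqrt n\log^{3/2}n$ and
$m=\lceil\sqrt n\rceil$. For $j=0,\dots,m$ put
\[
  q_j=\frac j{2m},\qquad
  k_j=\Bigl\lceil n\max_p\bigl(\varphi(p)-h(q_j*p)\bigr)\Bigr\rceil .
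\]
Then $n\ge k_0\ge\dots\ge k_m=0$. Rounding $q$ to the nearest $q_j$ changes
$h(q*p)$ by at most $h(1/(2m))$, so
\begin{equation}\label{eq:layers}
  \min_j\bigl(k_j+nh(q_j*p)\bigr)\ =\ n\varphi(p)+O(\Lambda).
\end{equation}

\emph{A random tree.} Take a tree with the root at level $m$ and the leaves at
level $0$, in which each node of level $j+1$ has $2^{k_j-k_{j+1}}$ children.
Label the root with $0^n$. The label of a node of level $j$ is the label of its
parent plus independent noise of level $\delta_j$, where
$q_j*\delta_j=q_{j+1}$. Choose a uniformly random leaf, and let
$w_0,\dots,w_m$ be the labels on the path from it to the root. For
$p\in\{q_1,\dots,q_m\}$ let $y=w_0+\xi_p$, and let $\nu_p$ be the distribution
of $y$ given the labelled tree. Write $\pi_q$ for the distribution of $\xi_q$.

Over all the randomness, $y+w_j$ has distribution $\pi_{q_j*p}$. By Hoeffding's
inequality, with probability $1-O(n^{-3})$,
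\begin{equation}\label{eq:good1}
  \bigl|\,|y+w_j|-n(q_j*p)\bigr|\ \le\ 2\sqrt{n\ln n}\qquad\text{for all }j.
\end{equation}
Condition on the path, its labels and $y$. A leaf whose lowest ancestor on the
path has level $j$ has a label distributed as $w_j+\xi_{q_j}$. Such leaves form
a fraction at most $2^{-k_j}$ of all leaves. So the conditional expectation of
$\nu_p(y)$ is at most $\sum_j2^{-k_j}\pi_{q_j*p}(y+w_j)$. By Markov's
inequality, with probability at least $1-n^{-3}$,
\begin{equation}\label{eq:good2}
  \nu_p(y)\ \le\ n^3\sum_j2^{-k_j}\pi_{q_j*p}(y+w_j).
\end{equation}

\emph{A fixed tree.} By averaging, for some labelled tree the probabilities
that~\eqref{eq:good1} or~\eqref{eq:good2} fails, summed over the $m$ values of
$p$, total at most $n^{-2}$. Fix the first such tree. Its complexity is
$O(m\log n)$.

Suppose that both conditions hold. For every $j$, we can describe $y$ by a node
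of level $j$ and an index in a ball around its label. By~\eqref{eq:layers} this
gives $\C(y)\le n\varphi(p)+O(\Lambda)$. Since $q_j*p\ge1/(2m)$,
condition~\eqref{eq:good1} also gives
$\pi_{q_j*p}(y+w_j)=2^{-nh(q_j*p)+O(\Lambda)}$. Hence
$\nu_p(y)\le2^{-n\varphi(p)+O(\Lambda)}$. For a large constant $c$, the strings
that satisfy this bound and have complexity below $n\varphi(p)-c\Lambda$ have
total $\nu_p$-measure at most $n^{-3}$.

Averaging over the leaves, we find a label $x$ such that, for each of the $m$
values of $p$, we have $\C(x+\xi_p)=n\varphi(p)+O(\Lambda)$ with probability
$1-O(n^{-2})$. So $\bar g_x(p)=n\varphi(p)+O(\Lambda)$ for these $p$, and
by~\eqref{eq:cont} for all $p$.
\end{proof}

\section{Open questions}\label{sec:open}

Our description of the maximal profile is incomplete in two respects. The first
is the length of the window. Conditions (A1) and (A2) characterize the
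attainable functions on $[1,T]$ for $T=3/2$ and fail to do so for $T=200$; we
have not optimized either constant. \emph{Which inequalities have to be added
for arbitrary $T$, and do inequalities in a bounded number of radii suffice?}

The second is the size of the radii. For $R=\delta n$ the relative error in
Proposition~\ref{prop:construction} is $O(1/\sqrt{\log(1/\delta)})$, which does
not vanish as $n$ grows. So the description of profiles at linear radii with
error $o(n)$ is still open. By Corollary~\ref{cor:concave}, it cannot consist
of envelopes of concave curves, as it does for the typical profile.

\section{The proof of Lemma~\ref{lem:opt}}\label{sec:opt}

By (A1), $\gamma(s)\le s$, so $u(s)\ge0$. We have
\[
  \gamma(s)+u(s)\ =\
  \min\Bigl\{s,\ \max_{t\ge s}\frac{t\gamma(s)+s\gamma(t)}{t+s}\Bigr\}.
\]
Let $s<s'$. For $t\ge s'$ the fraction does not decrease when $s$ is replaced
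by $s'$, and for $t<s'$ it is at most $\gamma(s')$. So $\gamma+u$ is
non-decreasing, and~\eqref{eq:params} holds.

The function $\beta$ is non-increasing. For $s\le t$ and every $t'$ in
$[1,3/2]$, condition (A1) gives
\[
  \frac{\gamma(t)-\gamma(s)}{t+s}\ \le\ \gamma(t)\,\frac{t-1}{t(t+1)}\ \le\
  \frac2{15}\,\gamma(3/2)\ \le\ \frac{\gamma(t')}{5t'} .
\]
Consequently
\begin{equation}\label{eq:fifth}
  u_i\ \le\ t_i\,\frac{\gamma(t')}{5t'}\qquad
  \text{for all $i$ and all $t'\in[1,3/2]$}.
\end{equation}

Fix a pattern of cost at most $r$. We have to find $l$ with $F_l\le\gamma(r)$.
Call an index $i$ \emph{low} if $t_i<r$, and \emph{high} otherwise.

\emph{Case 1: $p_i\le1/2$ for all low $i$.} Let $X$ and $Y$ be the sums of
$p_it_i$ over the high and the low indices, respectively. Put $\gamma_0=0$.
Since $c_i=\gamma_i+u_i$,
\[
  F_0\ \le\ \E\,\gamma_{\max(J\cup\{0\})}+\sum_i(\mu_i+\omega_i)u_i .
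\]
We have $\gamma_i\le\gamma(r)t_i/r$ for high $i$ and $\gamma_i\le\gamma(r)$ for
low $i$. The set $J$ has no high index with probability at most $e^{-2X/3}$. It
has a low index with probability at most $1-4^{-Y}$, because $1-p\ge4^{-p}$ on
$[0,1/2]$. Using~\eqref{eq:fifth} with $t'=r$, we get
\[
  F_0\ \le\ \gamma(r)\Bigl(\frac Xr+e^{-2X/3}\bigl(1-4^{-Y}\bigr)
  +\frac{r-X-Y}{5r}\Bigr).
\]
The bracket is convex in $X\in[0,r-Y]$, so it suffices to bound it by $1$ at
the two ends. At $X=0$ we need $4^{-Y}\ge(1-Y/r)/5$. This follows from
$\frac14\ge\frac15$ if $Y\le1$, and from $\frac18\ge\frac1{15}$ if
$1\le Y\le3/2$. At $X=r-Y$ the required bound is
\[
  e^{-2r/3}\,e^{2Y/3}\bigl(1-4^{-Y}\bigr)\ \le\
  \frac3{2er}\bigl(2^Y-2^{-Y}\bigr)\ \le\ \frac3{2er}\cdot\frac{5Y}3\ \le\
  \frac Yr .
\]
Here we used $ze^{-z}\le1/e$, then $e^{2/3}<2$, and the convexity of
$2^Y-2^{-Y}$ on $[0,3/2]$.

\emph{Case 2: $p_j=1-\eps$ with $\eps<1/2$ for some low $j$.} Write the chord
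of $\gamma$ between $t_j$ and $r$ as $I+\tau t$, so that
\[
  \gamma_j=I+\tau t_j,\qquad \gamma(r)=I+\tau r .
\]
By (A1), $\tau\ge0$ and $I\ge0$. The inequality in (A2) with $s=t_j$ holds for
all $t\ge t_j$. Indeed, for $t<r$ both numerators on its right side are at most
$\gamma(r)-\gamma(s)$, and both denominators exceed $r-s$. Hence
$\beta(t_j)\le\tau$, and
\begin{equation}\label{eq:tau}
  u_i\le\tau t_i,\qquad \gamma_i-c_j\le\tau t_i\qquad\text{for all }i\ge j .
\end{equation}
The first bound holds since $\beta(t_i)\le\beta(t_j)$. For the second, if
$u_j=t_j\beta(t_j)$ then $\gamma_i-c_j\le t_i\beta(t_j)$ by the definition of
$\beta$. Otherwise $c_j=t_j$, and we use the second term in (A2).

Split the cost by putting
\[
  K=\sum_{i<j}t_i(p_i+\mu_i+\omega_i),\qquad W=\sum_{i>j}t_ip_i,\qquad
  Z=\sum_{i\ge j}t_i(\mu_i+\omega_i),
\]
so that $K+(1-\eps)t_j+W+Z\le r$.

\emph{Case 2a: $K\ge2\eps t_j$.} We take $l=j$. Dropping the non-positive terms
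with $i<j$ and using~\eqref{eq:tau}, we get
\begin{align*}
  F_j\ &\le\ \gamma_j+\eps u_j+\sum_{i>j}p_i(\gamma_i-c_j)
  +\sum_{i\ge j}(\mu_i+\omega_i)u_i\\
  &\le\ I+\tau\bigl((1+\eps)t_j+W+Z\bigr)\ \le\ I+\tau r .
\end{align*}

\emph{Case 2b: $K<2\eps t_j$.} We take $l=0$. Conditioning on whether $j\in J$
gives
\[
  \E\,c_{\max(J\cup\{0\})}\ \le\
  (1-\eps)\Bigl(c_j+\sum_{i>j}p_i(c_i-c_j)\Bigr)+\eps\sum_{i\ne j}p_ic_i .
\]
Therefore
\[
  F_0\ \le\ (1-\eps)\gamma_j+\tau Z
  +\sum_{i>j}p_i\bigl((1-\eps)(\gamma_i-c_j)+\eps\gamma_i\bigr)
  +\sum_{i<j}\bigl(\eps p_i\gamma_i+(\mu_i+\omega_i)u_i\bigr).
\]
For $i>j$ we have $\gamma_i\le t_i\gamma_j/t_j\le t_i(\tau+I)$.
By~\eqref{eq:tau}, the first sum is thus at most $(\tau+\eps I)W$. For $i<j$ we
have $\eps\gamma_i\le\eps\gamma_j\le t_i(\tau+\eps I)$, because
$\eps t_j\le1\le t_i$. Also $u_i\le t_i(\tau+I/(5t_j))$ by~\eqref{eq:fifth}
with $t'=t_j$. Altogether,
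\[
  F_0\ \le\ \tau r+I\Bigl(1-\eps+\eps(W+K)
  +K\max\Bigl\{0,\ \frac1{5t_j}-\eps\Bigr\}\Bigr).
\]
Now $W+K\le\frac32-(1-\eps)=\frac12+\eps$. As $K<2\eps t_j$, the last term in
the bracket is at most $2\eps\max\{0,\frac15-\eps\}\le\eps(\frac12-\eps)$. So
the bracket is at most $1$, and $F_0\le\tau r+I=\gamma(r)$. \qed

\begin{thebibliography}{99}

\bibitem{BFNV05}
H.~Buhrman, L.~Fortnow, I.~Newman, N.~Vereshchagin.
Increasing Kolmogorov complexity.
In \emph{STACS 2005}, LNCS 3404, 412--421.

\bibitem{BS13}
R.~Bustin, S.~Shamai.
MMSE of ``bad'' codes.
\emph{IEEE Trans. Inform. Theory} 59 (2013), 733--743.

\bibitem{Cover72}
T.~M.~Cover.
Broadcast channels.
\emph{IEEE Trans. Inform. Theory} 18 (1972), 2--14.

\bibitem{Feige98}
U.~Feige.
A threshold of $\ln n$ for approximating set cover.
\emph{J. ACM} 45 (1998), 634--652.

\bibitem{GWSV11}
D.~Guo, Y.~Wu, S.~Shamai, S.~Verd\'u.
Estimation in Gaussian noise: properties of the minimum mean-square error.
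\emph{IEEE Trans. Inform. Theory} 57 (2011), 2371--2385.

\bibitem{HRSV00}
D.~Hammer, A.~Romashchenko, A.~Shen, N.~Vereshchagin.
Inequalities for Shannon entropy and Kolmogorov complexity.
\emph{J. Comput. System Sci.} 60 (2000), 442--464.

\bibitem{Hoeffding63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{KV26}
A.~Kozachinskiy, N.~Vereshchagin.
Maximal Kolmogorov complexity in a Hamming ball.
arXiv:2609.11362, 2026.

\bibitem{MMRU09}
C.~M\'easson, A.~Montanari, T.~Richardson, R.~Urbanke.
The generalized area theorem and some of its consequences.
\emph{IEEE Trans. Inform. Theory} 55 (2009), 4793--4821.

\bibitem{Plunnecke70}
H.~Pl\"unnecke.
Eine zahlentheoretische Anwendung der Graphentheorie.
\emph{J. Reine Angew. Math.} 243 (1970), 171--183.

\bibitem{PS19}
G.~Posobin, A.~Shen.
Random noise increases Kolmogorov complexity and Hausdorff dimension.
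In \emph{STACS 2019}, 57:1--57:14. Full version: arXiv:1808.04626.

\bibitem{Ruzsa89}
I.~Z.~Ruzsa.
An application of graph theory to additive number theory.
\emph{Scientia, Ser.~A} 3 (1989), 97--109.

\bibitem{SUV}
A.~Shen, V.~A.~Uspensky, N.~Vereshchagin.
\emph{Kolmogorov Complexity and Algorithmic Randomness}.
American Mathematical Society, 2017.

\bibitem{VV10}
N.~Vereshchagin, P.~Vit\'anyi.
Rate distortion and denoising of individual data using Kolmogorov complexity.
\emph{IEEE Trans. Inform. Theory} 56 (2010), 3438--3454.

\bibitem{WZ73}
A.~D.~Wyner, J.~Ziv.
A theorem on the entropy of certain binary sequences and applications, Part~I.
\emph{IEEE Trans. Inform. Theory} 19 (1973), 769--772.

\bibitem{ZY98}
Z.~Zhang, R.~W.~Yeung.
On characterization of entropy function via information inequalities.
\emph{IEEE Trans. Inform. Theory} 44 (1998), 1440--1452.

\end{thebibliography}

\end{document}
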